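# Work from coherence in a two-mode Bose-Einstein condensate with no upper limit on the boson number

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-mode Bose-Einstein condensate delivers work from coherence alone when its initial number distribution is thermal. With the coherent and squeezed states proposed so far, the classical work takes over above a boson number of order $(\beta g)^{-3/2}$, up to logarithms, where $g$ is the interaction strength and $\beta$ the inverse temperature. We prove that the ground state of a suitably tuned Josephson junction has no such limit. For small $\beta g$ its classical work stays bounded as the boson number grows, and is only of order $(\beta g)^2k_BT$ at large boson number. We find the leading coefficients exactly, with errors that are uniform in the total atom number $N$. After one rotation these states yield quantum work up to $(1-\nu)k_BT\ln N$, for any $\nu>0$, which is essentially the most that two modes can hold. Thermal states of the junction at any temperature below that of the reservoir can also be used. The work is extracted by ramping a linear coupling, with a reservoir that never transfers atoms between the modes.

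## I. Introduction

Two quantum states with identical energy statistics can differ in the work they supply. The difference is due to coherence between energy levels, and a reversible protocol can collect it [1,2]. The effect is isolated by a pure state with thermal populations, known as a coherent Gibbs state [2,3]. Such a state is easily made for a qubit. In a many-body system, a large number of populations must be set correctly with very few controls.

Williamson, Cerisola, Anders and Davis [4] showed that a two-mode Bose-Einstein condensate (BEC) comes close to this ideal. Interactions make its thermal number distribution nearly Gaussian, so a Glauber coherent state can match it at one particular mean boson number. Squeezing widens the range, but the number variance of a displaced squeezed state cannot fall below order $\langle\hat n\rangle^{2/3}$. Their classical work therefore grows without bound, and exceeds the quantum work above a critical number $n_S$. Their analysis is restricted to pure states with almost all atoms in one mode. They also single out thermalisation, which must move atoms between the modes, as the main experimental obstacle.

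Other work has addressed neighbouring questions. Self-phase modulation lowers the attainable variance to order $\langle\hat n\rangle^{1/3}$ [5], and repeated twisting pulses produce very strong spin squeezing [6,7]. These studies do not control the relative entropy to a thermal distribution, which is what fixes the classical work. The work statistics of driven bosonic Josephson junctions have been computed [8,9], including for coherent superpositions [9], but for isolated junctions and without matching thermal populations.

Here we remove the critical number by using equilibrium states of the coupled modes. It is well known that these states are number squeezed and approximately Gaussian [10–12], and they have been realised experimentally [13,14]. Our contribution is to tune them to the thermal distribution and to prove that the match holds in relative entropy, uniformly in the boson number and without a Holstein-Primakoff approximation. We also treat mixed states, which were left open in [4], and give a protocol that needs only a dephasing reservoir. The proofs use the quasimode method of semiclassical analysis, developed for difference operators by Klein and Rosenberger [15]. The uniform estimates that we need are derived in the appendices.

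## II. Background

### A. Quantum and classical work

We set $\hbar=k_B=1$. Let $\gamma$ be the Gibbs state of a Hamiltonian $\hat H$ at temperature $T=1/\beta$. Converting a state $\rho$ reversibly into $\gamma$ yields the mean work $\beta^{-1}D(\rho\|\gamma)$, where $D$ is the relative entropy. Let $p_n$ be the energy populations of $\rho$, and let $U_i$ and $U_f$ be the initial and final mean energies. The work splits into two parts [1,4],

$$
\begin{aligned}
\beta W_{\rm quant}&=S(p)-S(\rho),\\
\beta W_{\rm class}&=\beta(U_i-U_f)-S(p)+S(\gamma)=D(p\|\gamma),
\end{aligned}\tag{1}
$$

where $S$ is the Shannon or von Neumann entropy. Thus $W_{\rm class}\ge0$, with equality only for exactly thermal populations. In particular, the negative values reported at small boson number in [4] cannot occur with the exact discrete Gibbs state.

### B. System setup

We consider $N$ bosons in modes $\hat a$ and $\hat b$, and write $|n\rangle=|n,N-n\rangle$ and $\hat n=\hat a^\dagger\hat a$. The Hamiltonian of [4] is $\Delta\hat n+g\hat n(\hat n-1)$, with $g>0$. Dropping a constant, it reads

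$$
\hat H=g(\hat n-m)^2,\qquad m=\frac{g-\Delta}{2g}.\tag{2}
$$

We assume $0<m<N$. The thermal populations are

$$
\gamma_n=\frac1Z e^{-(n-m)^2/2\sigma^2},\qquad \sigma^2=\frac1{2\beta g},\qquad 0\le n\le N.\tag{3}
$$

As in [4], coherence refers to the number basis. This is the unique energy eigenbasis unless $2m$ is an integer. We define

$$
q=\frac mN,\qquad r=1-2q,\qquad v=Nq(1-q),\qquad s=\frac{\sigma^2}{v}.\tag{4}
$$

Here $v$ is the number variance of a spin coherent state with mean $m$, and $v\to m$ as $N\to\infty$ at fixed $m$. The optimal Glauber state of [4] corresponds to $s=1$. Large boson numbers correspond to $s\ll1$.

For large $m$, the optimised squeezed states of [4] give

$$
\beta W_{\rm class}\sim\left(\tfrac{27}{32}\right)^{1/3}\beta g\,m^{2/3}.\tag{5}
$$

This is the origin of the critical number $n_S\sim(\beta g)^{-3/2}$, up to logarithms.

## III. Results

Let $\hat c=\sqrt{1-q}\,\hat a-\sqrt q\,\hat b$. We add to $\hat H$ a multiple of

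$$
\hat K=\hat c^\dagger\hat c=2v+r(\hat n-m)-\sqrt{q(1-q)}\,(\hat a^\dagger\hat b+\hat b^\dagger\hat a).\tag{6}
$$

This is ordinary tunnelling, or Rabi coupling, together with a proportional detuning. In terms of the usual Schwinger spin, with $\hat J_z=\hat n-N/2$, we have $\hat K=N/2-\mathbf u\cdot\hat{\mathbf J}$, where $\mathbf u=(2\sqrt{q(1-q)},0,-r)$ is a unit vector. The coupled Hamiltonian and its plasma frequency are

$$
\hat H_\Omega=\hat H+\Omega\hat K,\qquad \omega=\sqrt{\Omega^2+4gv\Omega}.\tag{7}
$$

In the harmonic approximation the ground state has number variance $v\Omega/\omega$. Setting this equal to $\sigma^2$ suggests, for $s<1$, the choice

$$
\Omega_0=\frac{2s}{1-s^2}\,T,\qquad \omega_0=\frac{2}{1-s^2}\,T.\tag{8}
$$

At large boson number, the plasma frequency should therefore be twice the reservoir temperature. We define the *matched state* $|\psi\rangle$ as follows.

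- For $s<1$ it is the ground state of $\hat H_{\Omega_0}$.
- For $s=1$ it is the ground state of $\hat K$, which is the limit $\Omega_0\to\infty$.
- For $s>1$ it is $\hat R|\psi_{\rm bal}\rangle$. Here $|\psi_{\rm bal}\rangle$ is the ground state of the balanced junction $g\hat J_z^2-gN\hat J_x/(s^2-1)$, and $\hat R$ is the spin rotation taking $\hat J_x$ to $\mathbf u\cdot\hat{\mathbf J}$ and $\hat J_z$ to $\hat J_y$.

Once the state is prepared, the coupling is switched off suddenly. The work in Eq. (1) is always defined with respect to the uncoupled Hamiltonian (2).

### A. Protocol to extract work from a Josephson state

Let $\rho$ be a ground state or a thermal state of $\hat H_\Omega$ for some $\Omega>0$. We adapt the scheme of [1] as follows.

1. Switch the coupling $\Omega$ on suddenly.
2. With the system isolated, raise the coupling slowly to $\Omega_1$. The Hamiltonian is tridiagonal with nonzero off-diagonal elements, so its levels never cross and their populations are preserved. Call the resulting state $\rho'$.
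3. Couple the system weakly, through $\hat n$ alone, to a reservoir at temperature $T$.
4. Lower the coupling quasistatically to zero.

For the matched state with $s>1$, steps 1 and 2 are modified. One undoes $\hat R$, switches on the balanced Hamiltonian, and deforms it slowly into $\hat H_{\Omega_1}$ while keeping the tunnelling nonzero.

The reservoir interaction conserves $\hat n$, so at $\Omega=0$ it causes pure dephasing. It nevertheless thermalises the system at every $\Omega>0$. To see this, consider the weak-coupling master equation [16] with positive rates at all Bohr frequencies. It drives every state to the Gibbs state if only multiples of the identity commute with all Bohr-frequency components of $\hat n$ [17]. An operator commuting with these components commutes with their sum $\hat n$, so it is diagonal. It also commutes with their frequency-weighted sum, which is proportional to $[\hat H_\Omega,\hat n]\propto\hat J_y$. Since $\hat J_y$ connects each $|n\rangle$ to $|n+1\rangle$, the operator is a multiple of the identity. Step 4 can be stopped at an arbitrarily small positive coupling, at an arbitrarily small cost in work.

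Steps 1 and 2 yield the work $U_i-\operatorname{Tr}\rho'\hat H_{\Omega_1}$, and step 4 yields the drop in equilibrium free energy. Using $S(\rho')=S(\rho)$, their sum is

$$
W=W_{\rm quant}+W_{\rm class}-T\Sigma,\qquad \Sigma=D(\rho'\|\gamma_{\Omega_1}),\tag{9}
$$

where $\gamma_{\Omega_1}$ is the Gibbs state of $\hat H_{\Omega_1}$ at temperature $T$. For the matched state, $\rho'$ is the ground state of $\hat H_{\Omega_1}$. Hence $\Sigma\to0$ as $\Omega_1\to\infty$, and all of the work is collected.

For $s<1$, Appendix C shows that

$$
\Sigma=-\ln(1-e^{-\beta\omega_1})+o(1)\tag{10}
$$

as $\beta g\to0$, where $\omega_1$ is the plasma frequency at $\Omega_1\ge\Omega_0$. Because $\beta\omega_0\ge2$, omitting step 2 altogether costs at most $0.15\,T+o(T)$.

### B. Classical and quantum contributions to the work extracted from the matched state

Our main result is proved in Appendices A and B.

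**Theorem 1.** *Fix $0<\nu\le1/2$. There are constants $\sigma_0$ and $C$, depending only on $\nu$, such that for all $N$, $m$ and $\beta g$ with $\sigma_0\le\sigma\le v^{1-\nu}$, the matched state satisfies*

$$
0\le\beta W_{\rm class}\le C\left(\frac{r^2\sigma^2}{v^2}+\frac{\sigma^4}{v^4}+\frac1{\sigma^4}\right),\tag{11}
$$

$$
\left|\beta W_{\rm quant}-\frac12\ln\frac{\pi e}{\beta g}\right|\le C\left(\frac{\sigma^2}{v^2}+\frac1{\sigma^2}\right).\tag{12}
$$

*For $s\le1$ the classical work is, more precisely,*

$$
\beta W_{\rm class}=\left[A_1(s)\frac{r^2\sigma^2}{v^2}+\frac{A_2(s)}{\sigma^4}\right]\left[1+O(1/\sigma)\right],\tag{13}
$$

*with an absolute constant in the error term, where*

$$
\begin{aligned}
A_1(s)&=\frac{(1+s^2)^2}{48}+\frac{(1-s)^2(1+3s)^2}{32},\\
A_2(s)&=\frac{(3s^4+6s^2-1)^2}{12288}+\frac{(1-2s-2s^3+3s^4)^2}{1024}.
\end{aligned}\tag{14}
$$

The hypothesis $\sigma\le v^{1-\nu}$ is a *lower* bound on the boson number. It keeps the thermal distribution away from $n=0$ and $n=N$. The theorem has three consequences.

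First, there is no critical number. For every $s\le1$, Eq. (13) gives $\beta W_{\rm class}=O(\beta g)$. The Glauber state of [4] reaches this order at its single optimal point, whereas here it holds at all larger boson numbers. As $v\to\infty$ at fixed small $\beta g$,

$$
\beta W_{\rm class}=\frac{13}{3072}(\beta g)^2\left[1+O(\sqrt{\beta g})\right],\tag{15}
$$

in place of the divergence in Eq. (5). For example, take $\beta g=10^{-3}$ and $m=10^7\ll N$. The leading-order formulas give $\beta W_{\rm class}\approx10^4$ for a Glauber state, about $44$ for the optimised squeezed state, and about $4\times10^{-9}$ for the matched state. The matched state has $\beta W_{\rm quant}\approx4.5$. We do not claim a smaller classical work in the window where a squeezed state can already match the thermal variance.

Second, the quantum work is asymptotically the largest compatible with thermal populations. When $p=\gamma$, Eq. (1) gives $\beta W_{\rm quant}\le S(\gamma)$, and $S(\gamma)$ approaches $\frac12\ln(\pi e/\beta g)$.

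Third, the theorem covers comparable populations in the two modes, which lie outside the approximation of [4]. Choosing $m\approx N/2$ and $\sigma=v^{1-\nu}$ gives

$$
\beta W_{\rm quant}=(1-\nu)\ln N+O(1),\qquad \beta W_{\rm class}\to0.\tag{16}
$$

No state of $N$ bosons in two modes has $\beta W_{\rm quant}>\ln(N+1)$. A spin coherent state gives at most $\frac12\ln N+O(1)$.

### C. Extension to mixed initial states

The junction need not be cooled to its ground state. Thermal fluctuations broaden the number distribution [18], and a weaker coupling compensates for this.

**Theorem 2.** *Fix $0<\theta<1$ and $s_0<1$. For $s\le s_0$, let $z>0$ be a solution of*

$$
\tanh z=\theta z\,(1-s^2\tanh^2z).\tag{17}
$$

*Let $\rho$ be the Gibbs state of $\hat H_\Omega$ at temperature $\theta T$, with $\Omega=2\theta Tzs\tanh z$. Then as $\beta g\to0$, uniformly in $N$ and $m$, we have $\beta W_{\rm class}\to0$ and*

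$$
\beta W_{\rm quant}=\frac12\ln\frac{\pi e}{\beta g}-\left[\frac{2z}{e^{2z}-1}-\ln(1-e^{-2z})\right]+o(1).\tag{18}
$$

*If $\Omega_1$ is chosen so that $\omega_1=\omega/\theta$, the loss $\Sigma$ in Eq. (9) also tends to zero.*

The proof is in Appendix C. The bracket in Eq. (18) is the entropy of the plasma mode, and it remains bounded as $\beta g\to0$. Any fixed temperature ratio below one therefore retains the leading term of the quantum work. For $s\ll1$ and $\theta=1/2$, Eq. (17) gives $z\approx1.92$, and the bracket is about $0.11$.

### D. Relation with entanglement

For pure states, $\beta W_{\rm quant}$ equals the entanglement entropy between the modes [4]. At fixed $N$, a mixed state has the maximally correlated form $\sum\rho_{nn'}|n,N-n\rangle\langle n',N-n'|$. The relative entropy of entanglement of such a state is $S(p)-S(\rho)$ [19]. Equation (18) is therefore also the mode entanglement of the initial state, measured in this way.

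## IV. Discussion and conclusion

The critical boson number of [4] is a property of Gaussian states and not of the condensate. Equilibrium states of the coupled modes reproduce the thermal number distribution at arbitrarily large boson number, with the error given by Eq. (13). They do so at finite $N$ and at nonzero preparation temperature. The required controls are a linear coupling and a detuning at fixed interaction strength. The reservoir only needs to respond to the population imbalance.

The results have several limits. They are asymptotic in $\beta g$, and we have not computed the constants in the error terms. They do not cover thermal distributions that are cut off appreciably at $n=0$ or $n=N$. As in [1,4], the protocol is quasistatic and the control fields are classical, so the cost of a finite phase reference [2] is not included. Preparing the initial state with the same reservoir costs at least the work recovered. A finite-time analysis of a cycle between the two temperatures of Theorem 2 is a natural next step.

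## Appendix A: Spectrum of the coupled Hamiltonian

Throughout the appendices, $C$ denotes a positive constant that is independent of $N$, $m$ and $\beta g$ and may change from line to line. For $0<t\le1$, set

$$
w^2=tv,\qquad \epsilon=\frac1w,\qquad \delta=\frac wv,\qquad x_n=\frac{n-m}{w},
$$

and let $\hat X=(\hat n-m)/w$. Define

$$
\hat h=t\hat K+\tfrac14(1-t^2)\hat X^2\ge0.\tag{A1}
$$

With $t=\Omega/\omega$, Eq. (7) gives $\hat H_\Omega=\omega\hat h$. Let $\lambda_0<\lambda_1<\dots$ be the eigenvalues of $\hat h$.

**Lemma 1.** *For large $w$, uniformly in $N$, $m$ and $t$:*

*(a) $\lambda_j=j+(1-t)/2+o(1)$ as $w\to\infty$, for each fixed $j$;*

*(b) $\lambda_j\ge j/C-1$ for all $j$;*

*(c) $\max_n|f_n|^2\le C\epsilon\langle f|\hat h+1|f\rangle$ for every vector $f$.*

*Proof.* The off-diagonal elements of $\hat K$ are $-\tau_n$, where $\tau_n=\sqrt{q(1-q)(n+1)(N-n)}$. Expanding the product gives $\tau_n=v\chi(x_n+\epsilon/2)$, with

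$$
\chi(\xi)^2=1+r\delta\xi+\tfrac12\epsilon\delta-\tfrac14(1-r^2)\delta^2\left(\xi^2-\tfrac14\epsilon^2\right).\tag{A2}
$$

Since $\delta=t\epsilon\le\epsilon$, we have $t\tau_n\ge w^2/2$ in the *central region* $|x_n|\le w/4$. On bounded sets of $x_n$ we have $t\tau_n/w^2\to1$. With $\tau_{-1}=\tau_N=0$,

$$
\langle f|\hat h|f\rangle=\sum_nt\tau_n|f_{n+1}-f_n|^2+\sum_nV_n|f_n|^2,\tag{A3}
$$

where

$$
V_n=\tfrac14(1-t^2)x_n^2+t\left[2v+r(n-m)-\tau_n-\tau_{n-1}\right].
$$

Put $\alpha_1=(1-q)(n+\frac12)$ and $\alpha_2=q(N-n+\frac12)$. Then $\alpha_1+\alpha_2=2v+r(n-m)+\frac12$ and $\alpha_1-\alpha_2=n-m+r/2$. The Cauchy-Schwarz inequality gives $\tau_n+\tau_{n-1}\le2\sqrt{\alpha_1\alpha_2}$. The square bracket is therefore at least

$$
(\sqrt{\alpha_1}-\sqrt{\alpha_2})^2-\frac12\ge\frac{(\alpha_1-\alpha_2)^2}{2(\alpha_1+\alpha_2)}-\frac12 .
$$

Hence

$$
V_n\ge\frac{1-t^2}{4}x_n^2+\frac{t^2(x_n+r\epsilon/2)^2}{4+2\delta|x_n|+\epsilon\delta}-\frac t2 .\tag{A4}
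$$

In particular,

$$
V_n+1\ge C^{-1}\left[1+\min(x_n^2,\,w|x_n|)\right].\tag{A5}
$$

(a) The operator

$$
h_0=-\partial_x^2+\frac{x^2}4-\frac t2\tag{A6}
$$

has eigenvalues $j+(1-t)/2$. Its eigenfunctions are proportional to $\mathrm{He}_j(x)e^{-x^2/4}$, where $\mathrm{He}_j$ are the probabilists' Hermite polynomials. Sampling them at the points $x_n$ gives trial vectors. The upper bound follows from the min-max principle and Eq. (B4) below, whose derivation does not use this lemma.

For the lower bound, take any sequence of parameters with $w\to\infty$, and pass to a subsequence along which $t$ and $\lambda_j$ converge. For each of the first $j+1$ eigenvectors $f$, interpolate $\sqrt w f_n$ linearly between the points $x_n$. Their energies are bounded, so Eq. (A3) bounds the interpolants in $H^1$ on every bounded interval. By Eq. (A5), their weight at $|x|>L$ is at most $C/L$.

A further subsequence therefore converges, locally uniformly and weakly in $H^1_{\rm loc}$, to $j+1$ orthonormal functions. By Eq. (A4), $V_n\ge x_n^2/4-t/2-o(1)$ on bounded sets, and $V_n\ge0$ outside a fixed bounded set. Weak lower semicontinuity gives $\langle F|h_0|F\rangle\le(\lim\lambda_j)\|F\|^2$ on the span of the limit functions. The min-max principle gives the lower bound.

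(b) It suffices to show that, for $\Lambda\ge1$, at most $C\Lambda$ eigenvalues are at or below $\Lambda$. By Eq. (A5), all sites with $V_n\le\Lambda$ lie in an interval $I$ of the form $|x_n|\le C(\sqrt\Lambda+\epsilon\Lambda)$.

If $\Lambda/w^2$ is below a sufficiently small constant, $I$ is central and contains $\ell\le Cw\sqrt\Lambda$ sites. Discard from Eq. (A3) all bonds not contained in $I$. Comparison with the discrete Neumann Laplacian bounds the $k$th eigenvalue on $I$ from below by $2w^2k^2/\ell^2-\frac12$. This gives the count.

Otherwise discard all bonds. The count is then at most the number of sites in $I$, which is at most $C(w\sqrt\Lambda+\Lambda)\le C\Lambda$.

(c) The central region contains of order $w^2$ sites. There,

$$
|f_n|^2\le C\epsilon^2\|f\|^2+2\|f\|\Big(\sum_{\rm central}|f_{k+1}-f_k|^2\Big)^{1/2},
$$

and the last sum is at most $2\epsilon^2\langle f|\hat h+1|f\rangle$. Elsewhere, use $V_n+1\ge w^2/C$. ∎

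## Appendix B: Number distribution of the matched state

We now put $\epsilon=1/\sigma$, $\delta=\sigma/v$, $x_n=(n-m)/\sigma$ and $\hat X=(\hat n-m)/\sigma$. Equation (A2) remains valid. Let

$$
\eta=\max(\epsilon,\delta),\qquad t=\min(s,1/s),
$$

so that $tv=\eta^{-2}$. The hypothesis of Theorem 1 implies $\eta\le\sigma^{-\nu}$. Constants may depend on $\nu$.

For $s\le1$, the matched state is the ground state of Eq. (A1) with $w=\sigma$. For $s>1$, it is the ground state of

$$
\hat h=t\hat K+(1-t^2)\hat Y^2,\qquad \hat Y=\sqrt{s/N}\,\hat J_y .\tag{B1}
$$

This operator is the image under $\hat R$ of Eq. (A1) with $q=\frac12$ and $w^2=tN/4\ge\eta^{-2}$. Lemma 1(a) therefore applies in both cases.

### 1. Control of the tails

**Lemma 2.** *In both cases $\|\hat Xf\|\le C\|(\hat h+1)f\|$.*

*Proof.* Since $\hat K\ge0$, every Hermitian $\hat A$ satisfies

$$
\hat A^2\hat K+\hat K\hat A^2=2\hat A\hat K\hat A+[\hat A,[\hat A,\hat K]]\ge[\hat A,[\hat A,\hat K]].
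$$

For $s>1$ we have $t[\hat Y,[\hat Y,\hat K]]=-\mathbf u\cdot\hat{\mathbf J}/N\ge-\frac12$. For $s\le1$, the double commutator $[\hat X,[\hat X,\hat K]]$ is $\epsilon^2$ times the off-diagonal part of $\hat K$. That part is at least $-2v-|\hat n-m|$, so $t[\hat X,[\hat X,\hat K]]\ge-3-\hat X^2$. Squaring $\hat h$ gives, in either case,

$$
t^2\hat K^2\le\hat h^2+\hat h+1\le(\hat h+1)^2 .
$$

With $\hat d=\sqrt q\,\hat a+\sqrt{1-q}\,\hat b$, we have $\hat n-m=r\hat K+\sqrt{q(1-q)}\,(\hat c^\dagger\hat d+\hat d^\dagger\hat c)$. Since $\hat d^\dagger\hat d\le N$,

$$
\|\hat Xf\|\le\epsilon\|\hat Kf\|+2s^{-1/2}\langle f|\hat K+1|f\rangle^{1/2}.
$$

For $s\ge\frac12$ we have $\epsilon\le2t$ and $1/s\le4t$, and the claim follows. For $s<\frac12$, use $\hat X^2\le6\hat h$. ∎

### 2. Expansion of the ground state

Let $\mathcal P$ be the space of polynomials times $e^{-x^2/4}$. For $F\in\mathcal P$, define the vector $[F]_n=\sqrt\epsilon\,F(x_n)$. The ends $n=0,N$ lie at $|x|\ge1/\delta$. Poisson summation therefore gives, for every $M$,

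$$
\langle[F]|[G]\rangle=\int FG\,dx+O(\eta^M).\tag{B2}
$$

Write $G_\pm=\chi(x\pm\epsilon/2)F(x\pm\epsilon)$. At $x=x_n$ we have exactly

$$
\begin{aligned}
\epsilon^{-1/2}(t\hat K[F])_n&=\eta^{-2}\left\{(2+r\delta x)F-G_+-G_-\right\},\\
\epsilon^{-1/2}(\hat Y[F])_n&=\frac{i}{2\epsilon}(G_+-G_-).
\end{aligned}\tag{B3}
$$

Substitute $(\epsilon,\delta)=(\eta,t\eta)$ for $s\le1$, or $(t\eta,\eta)$ for $s>1$, and write $r\delta=\mu\eta$. Then $0<t\le1$ and $|\mu|\le1$.

For $|x|\le\eta^{-1/2}$, the right-hand sides of Eq. (B3) extend smoothly to $\eta=0$ and to $t=0$. Their derivatives have Gaussian bounds in $x$, uniformly in $t$ and $\mu$. For $|x|>\eta^{-1/2}$, the matrix elements of $\hat h$ grow at most polynomially in $|x|$ and in $\sigma\le\eta^{-1/\nu}$. That region therefore contributes less than any power of $\eta$. Taylor's theorem gives, in norm,

$$
\hat h[F]=\sum_{k<M}\eta^k[h_kF]+O(\eta^M).\tag{B4}
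$$

Here $h_0$ is Eq. (A6). Each $h_k$ is a differential operator with coefficients polynomial in $x$, $t$ and $\mu$, and so maps $\mathcal P$ into itself.

Let $F_0=(2\pi)^{-1/4}e^{-x^2/4}$. The operator $h_0-(1-t)/2$ is invertible on the part of $\mathcal P$ orthogonal to $F_0$. Rayleigh-Schrödinger perturbation theory then produces $F=\sum_{k<M}\eta^kF_k$, with $F_k\perp F_0$ for $k\ge1$, and $E=(1-t)/2+O(\eta)$, such that

$$
\|(\hat h-E)[F]\|=O(\eta^M).
$$

By Lemma 1(a), $\lambda_1\ge E+\frac12$. The component $f$ of $[F]$ orthogonal to $\psi$ thus obeys $\|(\hat h+1)f\|=O(\eta^M)$. By Eq. (B2), $\sqrt{\gamma_n}=[F_0]_n(1+O(\eta^M))$. Normalising and applying Lemma 2, we obtain

$$
\psi_n=\sqrt{\gamma_n}\,\big(1+u(x_n)\big)+e_n,\qquad \|e\|+\|\hat Xe\|=O(\eta^M),\tag{B5}
$$

where $1+u=F/(\|F\|F_0)$ is a polynomial.

The expression for $\hat h[F]$ is invariant under $(\eta,\mu)\to(-\eta,-\mu)$ and under $(x,\mu)\to(-x,-\mu)$. Hence $F_1=\mu u_1F_0$ with $u_1$ odd in $x$, and $F_2|_{\mu=0}=u_2F_0$ with $u_2$ even. Setting $\varrho=|\mu|\eta+\eta^2$, we have, coefficient by coefficient,

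$$
u=\mu\eta\,u_1+\eta^2u_2+O(\eta\varrho).\tag{B6}
$$

### 3. Relative entropy

Write

$$
D(p\|\gamma)=\sum_n\gamma_n\Phi\big(|\psi_n|/\sqrt{\gamma_n}\big),\qquad \Phi(y)=y^2\ln y^2-y^2+1\ge0,
$$

and split the sum at $L=\sqrt{32\ln(1/\eta)}$. We fix $M$ sufficiently large, depending on $\nu$.

For $|x_n|>L$, each term is at most $p_n(\ln Z+x_n^2/2)+\gamma_n$, and $\ln Z=O(\ln(1/\eta))$. By Eq. (B5), these terms sum to $O(\eta^7)$.

For $|x_n|\le L$, we have $\gamma_n\ge\eta^{16+1/\nu}/C$. Hence $|\psi_n|/\sqrt{\gamma_n}=1+u(x_n)+O(\eta^4)$, and $u$ is uniformly small in this range. Using $\Phi(1+y)=2y^2+O(|y|^3)$ with Eqs. (B2) and (B6), we find

$$
D(p\|\gamma)=2\mu^2\eta^2\,\overline{u_1^2}+2\eta^4\,\overline{u_2^2}+O(\eta\varrho^2).\tag{B7}
$$

The bar denotes an average over the standard normal distribution, and the cross term vanishes by parity. Since $\mu\eta=r\sigma/v$, this proves Eq. (11).

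Next, $S(p)=\ln Z+\frac12\langle\hat X^2\rangle-D(p\|\gamma)$. Equation (B2) gives $\ln Z=\ln(\sqrt{2\pi}\,\sigma)+O(\eta^M)$. Since $u_1$ is odd, Eq. (B5) gives $\langle\hat X^2\rangle=1+O(\eta^2)$. This proves Eq. (12).

### 4. Leading coefficients

For $s\le1$ we have $t=s$ and $\eta=\epsilon$. Equation (A2) gives

$$
\chi=1+\epsilon\frac{\mu\xi}2+\epsilon^2\left(\frac t4-\frac{t^2\xi^2}8\right)+\epsilon^3\mu\left(\frac{t^2\xi^3}{16}-\frac{t\xi}8\right)+\epsilon^4\chi_4+\dots,
$$

with $\chi_4=t^3\xi^2/32-t^4\xi^4/128$ at $\mu=0$. We also have

$$
G_++G_-=2\chi F+\epsilon^2\left[(\chi F')'+\tfrac14\chi''F\right]+\tfrac1{12}\epsilon^4F''''+O(\epsilon^5).
$$

Inserting these into Eq. (B3) yields

$$
\begin{aligned}
h_1&=\mu\left(-\tfrac12\partial_x x\partial_x+\tfrac14tx-\tfrac18t^2x^3\right),\\
h_2|_{\mu=0}&=-\tfrac1{12}\partial_x^4-\tfrac14t\,\partial_x^2+\tfrac18t^2\partial_xx^2\partial_x-\tfrac1{16}t^3x^2+\tfrac1{64}t^4x^4+\tfrac1{16}t^2 .
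\end{aligned}
$$

Apply each operator to $F_0$, expand in Hermite polynomials, and divide the coefficient of $\mathrm{He}_j$ by $-j$ for $j\ge1$. The result is

$$
\begin{aligned}
u_1&=\frac{1+t^2}{24}\mathrm{He}_3-\frac{(1-t)(1+3t)}8\mathrm{He}_1,\\
u_2&=-\frac{3t^4+6t^2-1}{768}\mathrm{He}_4-\frac{1-2t-2t^3+3t^4}{64}\mathrm{He}_2 .
\end{aligned}
$$

Since $\overline{\mathrm{He}_j\mathrm{He}_k}=j!\,\delta_{jk}$, we obtain $2\overline{u_1^2}=A_1$ and $2\overline{u_2^2}=A_2$.

Both functions are strictly positive on $[0,1]$. For $A_2$, the first square vanishes only at $s^2=2/\sqrt3-1$, where the second does not. The error in Eq. (B7) is therefore a relative error $O(1/\sigma)$. As $s\le1$ is the case $\nu=1/2$, its constant is absolute, which proves Eq. (13). ∎

As a check, at $s=1$ the polynomials $u_1$ and $u_2$ reproduce the skewness $r/\sqrt v$ of the binomial distribution and, for $r=0$, its excess kurtosis $-2/N$.

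## Appendix C: Thermal states of the junction

We return to the notation of Appendix A.

*Proof of Eq. (10).* Both $\omega$ and $w^2=v\Omega/\omega$ increase with $\Omega$. For $\Omega_1\ge\Omega_0$ we therefore have $w\ge\sigma$ and $\beta\omega_1\ge2$. For the ground state, $\Sigma=\ln\sum_je^{-\beta\omega_1(\lambda_j-\lambda_0)}$. Lemma 1(a) controls each term and Lemma 1(b) controls the tail of the sum, which gives Eq. (10). ∎

*Proof of Theorem 2.* Equation (17) has a solution by the intermediate value theorem. Every solution satisfies $\tanh z\le\theta z$ and $z\le1/[\theta(1-s_0^2)]$. Hence $z$ lies in a compact subset of $(0,\infty)$ that depends only on $\theta$ and $s_0$.

Equations (7) and (17) give $t=s\tanh z$, $w^2=\sigma^2\tanh z$ and $\omega=2\theta Tz$. Thus $\rho\propto e^{-2z\hat h}$. To prove uniform convergence, it suffices to consider sequences with $\sigma\to\infty$ along which $z$ and $t$ converge.

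Let $\psi^{(j)}$ be the eigenvectors of $\hat h$, and let $P_j$ be their populations in $\rho$. By Lemma 1(a,b),

$$
P_j\to(1-e^{-2z})e^{-2zj},\qquad P_j(1+\lambda_j)^2\le Ce^{-j/C}.\tag{C1}
$$

By dominated convergence, $S(\rho)$ tends to the bracket in Eq. (18).

Let $F^{(j)}$ be the normalised eigenfunctions of $h_0$. Use Eq. (B4) with $M=1$, together with Lemmas 1(a) and 2, with $w$ in place of $\sigma$. For each fixed $j$, they show that $f=\psi^{(j)}-[F^{(j)}]$ satisfies $\|f\|+\|\hat Xf\|\to0$ for a suitable sign of $\psi^{(j)}$. Lemma 2 also gives $\|\hat X\psi^{(j)}\|\le C(1+\lambda_j)$ for all $j$. By Eq. (C1), the terms with large $j$ are therefore uniformly negligible in $\sum_np_n(1+x_n^2)$.

By Mehler's formula, $\sum_j(1-e^{-2z})e^{-2zj}F^{(j)}(x)^2$ is a normal density with variance $\coth z$. As a function of $n$, it has variance $w^2\coth z=\sigma^2$. It follows that

$$
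\sum_n|p_n-\gamma_n|(1+x_n^2)\to0 .\tag{C2}
$$

Lemma 1(c) and Eq. (C1) give $p_n\le C/\sigma$, so $\ln(p_n/\gamma_n)\le C+x_n^2/2$. For all $y\ge0$,

$$
y\ln y-y+1\le|y-1|\big(1+\max(\ln y,0)\big).
$$

Applying this with $y=p_n/\gamma_n$ and using Eq. (C2) gives $D(p\|\gamma)\to0$. Equation (C2) also gives $\langle(\hat n-m)^2\rangle/\sigma^2\to1$. Hence $S(p)=\frac12\ln(2\pi e\sigma^2)+o(1)$, which proves Eq. (18).

Finally, let $\omega_1=\omega/\theta$, and let $\lambda_j'$ be the eigenvalues of $\hat H_{\Omega_1}/\omega_1$. The Gibbs populations at temperature $T$ are proportional to $e^{-2z\lambda_j'}$, so

$$
\Sigma=2z\sum_jP_j(\lambda_j'-\lambda_j)+\ln\frac{\sum_je^{-2z\lambda_j'}}{\sum_je^{-2z\lambda_j}}.\tag{C3}
$$

Equation (7) gives $\Omega_1/\Omega\le\theta^{-2}$. Therefore $\hat H_{\Omega_1}\le\theta^{-2}\hat H_\Omega$ and $0\le\lambda_j'\le\lambda_j/\theta$. Together with Eq. (C1) and Lemma 1(b), this justifies dominated convergence in Eq. (C3). By Lemma 1(a), $\lambda_j'-\lambda_j$ tends along a subsequence to a constant independent of $j$. The two terms of Eq. (C3) cancel in the limit, so $\Sigma\to0$. ∎
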